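\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ta}{\Theta}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Graphical MCF in warped products]{A Short Proof of Convergence for Mean Curvature Flows of Graphs in Warped Product Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Zhang and Zhou that, in a class of warped products, mean curvature flow carries geodesic graphs satisfying an angle condition to the totally geodesic slice. The proof differentiates one scalar equation once and integrates a linear inequality. It also gives smooth convergence in the borderline case of the angle condition, and works under a weaker condition. The original argument tacitly assumes that the warping function is even or that the graph lies above the slice. We show that the statement is false if this assumption is simply omitted, and we prove a version that needs no such assumption.
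\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Theorem}
A family of closed hypersurfaces $S(t)$, parametrized by maps $F(\cdot,t)$, moves by mean curvature if
\begin{equation}\label{mcf}
\partial_tF=-H\nu ,\qquad S(0)=S_0,
\end{equation}
where $\nu$ is a unit normal and $H=\operatorname{div}_{S(t)}\nu$. In Euclidean space such a flow always becomes singular; convex hypersurfaces, for instance, shrink to points \cite{Hui84}. In other ambient spaces it may instead converge to a minimal hypersurface. Huang, Lin and Zhang \cite{HLZ20} proved this for a class of graphs in Fuchsian manifolds, and Huang, Zhang and Zhou \cite{HZZ19} extended the result to the following setting.

Let $(N,g_N)$ be a closed connected Riemannian manifold of dimension $n-1\ge2$. Give $M=N\times(-\bar r,\bar r)$, where $0<\bar r\le\infty$, the metric
\[
g=dr^2+h(r)^2g_N
\]
with $h$ smooth and positive. Suppose that, for some constant $\rho$,
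\begin{enumerate}
\item[(C0)] $\Ric_N\ge(n-1)\rho\, g_N$;
\item[(C1)] $h(0)=1$ and $h'(0)=0$;
\item[(C2)] $rh'(r)>0$ for $r\neq0$;
\item[(C3)] $hh''-h'^2+\rho\ge\max\{0,\rho\}$.
\end{enumerate}
We identify $N$ with the totally geodesic slice $\{r=0\}$. Fuchsian manifolds correspond to a hyperbolic surface $N$ and $h=\cosh$.

\begin{Def}
A \textbf{geodesic graph} is a hypersurface $\{r=u(x)\}$ with $u$ a smooth function on $N$. Its \textbf{angle function} is $\ta=g(\partial_r,\nu)\in(0,1]$, where $\nu$ is the upward unit normal.\footnote{In \cite{HZZ19} a graph is defined by the condition $\ta>0$. Such a closed hypersurface is a finite cover of $N$. It is a graph in our sense over that cover, which again satisfies (C0), so nothing is lost.}
\end{Def}

\begin{theorem}\label{main}
Let $M$ satisfy \textup{(C0--3)}, and let $S_0$ be a geodesic graph contained in $N\times[a_-,a_+]$, where $-\bar r<a_-\le0\le a_+<\bar r$. Choose $\Lambda$ in either of the following ways:
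\begin{enumerate}
\item[(i)] $\Lambda=h(a_0)$, if $h$ is even and $a_\pm=\pm a_0$;
\item[(ii)] $\Lambda=h(a_-)h(a_+)$, for any $h$.
\end{enumerate}
Suppose that
\begin{equation}\label{angle}
\ta_0:=\min_{S_0}\ta\ \ge\ \sqrt{1-\frac1{\Lambda^2}} .
\end{equation}
Then the flow \eqref{mcf} exists for all $t\ge0$, each $S(t)$ is a geodesic graph with $\ta\ge\ta_0/\sqrt n$, and $S(t)$ converges smoothly to $N$ as $t\to\infty$.
\end{theorem}

The main result of \cite{HZZ19}, Theorem 1.2 there, is stated for graphs in $N\times[-a_0,a_0]$ with $\Lambda=h(a_0)$ and with no symmetry hypothesis. Its proof, in \cite[\S3.3]{HZZ19}, bounds $|h'/h|$ on $S(t)$ by its value on the \emph{upper} barrier. This step is justified when $h$ is even, which is our case (i), and when $S_0\subset N\times[0,a_0]$, which is our case (ii) with $a_-=0$. In both cases Theorem \ref{main} has exactly the angle condition of \cite{HZZ19} and a stronger conclusion: smooth convergence was obtained there only under strict inequality in \eqref{angle}. For general $h$ the statement with $\Lambda=h(a_0)$ is false, as we show in Proposition \ref{example}. Case (ii) is a correct replacement.

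The proof in \cite{HZZ19} takes place on the moving hypersurface. It computes the ambient Ricci curvature and the Laplacians of the height, of the support function (through the Codazzi equation) and of $\ta$. From these it derives evolution equations for $\ta$ and $\ta^2$, and then compares $\min\ta^2$ with the solution of an auxiliary ODE. The later work of Fujihara \cite{Fuj23} rests on the same evolution equation; see \cite{FK24} for related results on invariant graphs.

We need none of these computations. In a conformal height coordinate, (C3) becomes a concavity condition on $1/h$, and the flow becomes a scalar equation on the fixed manifold $N$. One differentiation shows that
\[
q=\frac{1-\ta^2}{n-2+\ta^2}
\]
satisfies a linear differential inequality at its maximum. As a result $\max q$ grows at most by the factor $\Lambda^2$, and the theorem follows.

The tools are familiar. The conformal height and the maximum principle for its gradient are standard for flows of radial graphs; see Gerhardt \cite{Ger90}, and Lin and Zhou \cite{LZ17} for the use of this height in warped products. Our computation follows the pattern of the gradient estimates of Guan and Li \cite{GL15} and Guan, Li and Wang \cite{GLW19} for a different flow. The slice barriers, and the idea of integrating $(h'/h)^2$ along them, come from \cite{HLZ20,HZZ19}. Our contribution is to combine these through the quantity $q$.

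\subsection{Outline of the paper}
Section \ref{prelim} derives the scalar equation and records the two textbook facts that we use. Theorem \ref{main} is proved in \S\S\ref{s-evol}--\ref{s-end}. The remarks and the counterexample in \S\ref{s-rem} are not needed for the proof.

\section{Preliminaries}\label{prelim}

Throughout, $m=n-1$. The connection $D$, the Laplacian $\Delta$, norms and raised indices all refer to $g_N$.

\subsection{Conformal height in warped product manifolds}
Put $z=\int_0^r ds/h(s)$, which ranges over an open interval $I$, and let $\la(z)=1/h(r)$. Then
\[
g=\la^{-2}(dz^2+g_N).
\]
Primes on $\la$ denote $z$-derivatives. Since $d/dz=h\,d/dr$, we have $\la'=-h'/h$ and $\la''=-(hh''-h'^2)\la$. Conditions (C1--3) therefore give
\begin{equation}\label{lambda}
\la(0)=1,\qquad z\la'(z)<0\ \text{ for } z\ne0,\qquad \la''\le0,\qquad \la''\le\rho\la .
\end{equation}

\subsection{Mean curvature flow}
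For a graph $z=\vp(x)$ set
\[
w=|D\vp|^2,\qquad \gamma^{ij}=g_N^{ij}-\frac{\vp^i\vp^j}{1+w}.
\]
In the product metric $dz^2+g_N$ the graph has unit normal $\nu_0=(\partial_z-D\vp)/\sqrt{1+w}$ and mean curvature $H_0=-\gamma^{ij}\vp_{ij}/\sqrt{1+w}$. The conformal change gives $\nu=\la\nu_0$ and $H=\la H_0-m\,d\la(\nu_0)$. Hence
\[
\ta=(1+w)^{-1/2},\qquad H=-\ta\,(\la\gamma^{ij}\vp_{ij}+m\la').
\]
A moving graph has normal speed $\ta\vp_t/\la$. So, up to tangential reparametrization, \eqref{mcf} is the equation
\begin{equation}\label{pde}
\vp_t=\la^2\gamma^{ij}\vp_{ij}+m\la\la',
\end{equation}
in which $\la$ and $\la'$ are evaluated at $\vp$. We use the following standard facts, as does \cite{HZZ19}.

\begin{enumerate}
\item[(F1)] \emph{Hamilton's trick} \cite[\S3]{Ham86}. If $f$ is smooth on $N\times[0,T)$, then $\max_Nf(\cdot,t)$ is locally Lipschitz. For almost every $t$ its derivative equals $f_t$ at a maximum point of $f(\cdot,t)$.
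\item[(F2)] \emph{Quasilinear parabolic theory} \cite[Chapters IV--VI]{LSU68}. For smooth initial data, \eqref{pde} has a unique smooth solution on a maximal interval $[0,T)$. If $\vp$ stays in a compact subset of $I$ and $|D\vp|$ stays bounded, then $T=\infty$ and each derivative of $\vp$ is bounded uniformly in time. (The equation is then uniformly parabolic, and one applies the interior H\"older estimate for the gradient and the Schauder estimates in charts.)
\end{enumerate}

\section{Proof of Main Theorem}

Let $\vp$ be the solution of \eqref{pde} with initial graph $S_0$, defined on its maximal interval $[0,T)$, and put
\begin{equation}\label{q}
q=\frac{w}{m+(m-1)w}=\frac{1-\ta^2}{m-1+\ta^2}.
\end{equation}
This is an increasing function of $w$ and a decreasing function of $\ta$.

\subsection{Evolution of the gradient at a maximum}\label{s-evol}

\begin{lem}\label{key}
At a maximum point of $q(\cdot,t)$ we have $q_t\le2m\la'(\vp)^2\,q$.
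\end{lem}

\begin{proof}
The point is also a maximum point of $w$. Write $X=D\vp$. If $X=0$, both sides vanish, so assume $X\ne0$. The condition $Dw=0$ says that $X$ lies in the kernel of $D^2\vp$. At this point, therefore,
\[
D_X\gamma^{ij}=0,\qquad \gamma^{ij}\vp_{ij}=\Delta\vp,\qquad \gamma^{ij}\vp_{ik}\vp_j^{\,k}=|D^2\vp|^2 .
\]
Differentiating \eqref{pde} in the direction $X$ gives
\[
\tfrac12w_t=\la^2\gamma^{ij}D_X\vp_{ij}+2\la\la'w\,\Delta\vp+m(\la'^2+\la\la'')w .
\]
Since $D^2w\le0$, the Ricci identity on $N$ gives
\[
0\ge\tfrac12\gamma^{ij}w_{ij}=\gamma^{ij}D_X\vp_{ij}+|D^2\vp|^2+\Ric_N(X,X).
\]
Here the $\vp^i\vp^j$ part of $\gamma^{ij}$ contributes no curvature term, because $R_N(X,X)=0$. Combining the last two displays with (C0), we get
\[
\tfrac12w_t\le\bigl(2\la\la'w\,\Delta\vp-\la^2|D^2\vp|^2\bigr)+m\la'^2w+m\la(\la''-\rho\la)w .
\]
The last term is nonpositive by \eqref{lambda}. The Hessian $D^2\vp$ has at most $m-1$ nonzero eigenvalues $\mu$, and each contributes $2\la\la'w\mu-\la^2\mu^2\le\la'^2w^2$ to the first bracket. Thus
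\[
w_t\le2\la'^2w\,\bigl(m+(m-1)w\bigr).
\]
Multiplying by $dq/dw=m\,(m+(m-1)w)^{-2}$ proves the lemma.
\end{proof}

\subsection{Barriers}
Let $z_\pm(t)$ be the spatially constant solutions of \eqref{pde} starting from the slices $r=a_\pm$, so that
\begin{equation}\label{ode}
\frac{dz_\pm}{dt}=m\la(z_\pm)\la'(z_\pm).
\end{equation}
By the sign of $\la'$ in \eqref{lambda}, they exist for all $t\ge0$ and tend monotonically to $0$.

\begin{lem}\label{barrier}
We have $z_-\le\vp\le z_+$ on $N\times[0,T)$, and
\[
\int_0^T m\max_N\la'(\vp)^2\,dt\le\log\Lambda .
\]
\end{lem}

\begin{proof}
At a spatial maximum of $\vp$, equation \eqref{pde} gives $\vp_t\le m\la\la'$, and at a minimum it gives the reverse inequality. The first claim follows from (F1) and comparison with \eqref{ode}. Since $\la'$ is monotone, we deduce that $\la'(\vp)^2\le\max\{\la'(z_-)^2,\la'(z_+)^2\}$. By \eqref{ode},
\[
\int_0^\infty m\la'(z_\pm)^2\,dt=\int_0^\infty\frac{d}{dt}\log\la(z_\pm)\,dt=\log h(a_\pm).
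\]
In case (i), $\la$ is even and $z_-=-z_+$, so the two entries of the maximum are equal. In case (ii), bound the maximum by the sum.
\end{proof}

\subsection{Completing the proof of the main result}\label{s-end}

\begin{proof}[Proof of Theorem \ref{main}]
By (F1), Gronwall's inequality and the two lemmas, $\max q(\cdot,t)\le\Lambda^2\max q(\cdot,0)$ for all $t<T$. In terms of the angle function,
\begin{equation}\label{estimate}
\frac{1-\ta^2}{m-1+\ta^2}\le\frac{\Lambda^2(1-\ta_0^2)}{m-1+\ta_0^2}.
\end{equation}
Hypothesis \eqref{angle} says that the numerator on the right is at most $1$. Replacing it by $1$ and clearing denominators, we find
\[
\ta_0^2\le(m+\ta_0^2)\,\ta^2\le n\,\ta^2 .
\]
Hence $|D\vp|^2=\ta^{-2}-1$ is bounded, while $z_-(0)\le\vp\le z_+(0)$. By (F2), $T=\infty$ and each derivative of $\vp$ is bounded uniformly in time. Since $z_\pm\to0$, we have $\vp\to0$ uniformly, and therefore in every $C^k$ by the Arzel\`a--Ascoli theorem.
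\end{proof}

\subsection{Applications and remarks}\label{s-rem}

\begin{remark}
By \eqref{q}, the gradient is bounded as soon as the right side of \eqref{estimate} is less than $1/(m-1)$. So the flow remains graphical for all time and converges smoothly under the weaker hypothesis
\[
\ta_0^2>\frac{\Lambda^2-1}{\Lambda^2+\frac1{n-2}} .
\]
For comparison, \eqref{angle} reads $\ta_0^2\ge(\Lambda^2-1)/\Lambda^2$.
\end{remark}

\begin{remark}
The proof uses (C1--3) only on $[a_-,a_+]$. With $a_-=0$ it therefore applies to manifolds $N\times[0,\bar r)$ as in Brendle \cite{Bre13}. This includes the region of the de Sitter--Schwarzschild manifold treated in \cite[\S3.5]{HZZ19}, after rescaling $g_N$ so that $h(0)=1$.
\end{remark}

We finish by showing that $\Lambda$ must take account of both sides of $N$. Examples of flows in warped products that cease to be graphical were given earlier in the appendices of \cite{Zho17} and \cite{Fuj23}. We need one that satisfies (C0--3).

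\begin{pro}\label{example}
\textup{(a)} For every $M$ satisfying \textup{(C0--3)} and every $a\in(0,\bar r)$, there is a geodesic graph in $N\times(-a,0)$ whose flow ceases to be a geodesic graph in finite time.

\textup{(b)} There is an $M$ satisfying \textup{(C0--3)}, with $h$ not even, in which such a graph lies in $N\times[-1,1]$ and satisfies $\ta_0>\sqrt{1-h(1)^{-2}}$.
\end{pro}

\begin{proof}
(a) We construct a pit with a vertical wall, show that the wall begins to overhang at once, and approximate the pit by graphs.

Take polar coordinates $(s,\omega)$ on a normal ball of radius $4\varepsilon$ in $N$, so small that the spheres $\{s=\text{const}\}$ have positive mean curvature with respect to $\partial_s$. This uses $m\ge2$. Choose smooth functions $\sigma$ and $v$ on $[0,4\varepsilon]$ such that:
\begin{itemize}
\item $\sigma(s)=s$ near $0$ and for $s\ge3\varepsilon$, with $\sigma'=0$ on $[\varepsilon,2\varepsilon]$ and $\sigma'>0$ elsewhere;
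\item $-a<v<0$, with $v'=0$ near $0$ and for $s\ge3\varepsilon$, and $v'>0$ on $[\varepsilon,2\varepsilon]$.
\end{itemize}
For $0\le\delta\le1$ define $F^\delta:N\to M$ by
\[
F^\delta(s,\omega)=\Bigl(\bigl((1-\delta)\sigma(s)+\delta s,\ \omega\bigr),\ v(s)\Bigr)
\]
in the ball, and by $F^\delta(x)=(x,v(3\varepsilon))$ outside it. This is a smooth family of embeddings, and $F^\delta(N)$ is a geodesic graph for $\delta>0$. Orient $F^0$ by the limit of the upward normals.

On $\{\varepsilon<s<2\varepsilon\}$, the map $F^0$ parametrizes a vertical cylinder over a geodesic sphere $\Sigma\subset N$. There $\nu=-\partial_s/h$, $\ta=0$ and $H=-H_\Sigma/h(r)<0$. Under \eqref{mcf} the covariant time derivative of $\nu$ is $\nabla H$, and on the cylinder the ambient connection satisfies $\overline\nabla_\nu\partial_r=(h'/h)\nu$. So, on the cylinder at $t=0$,
\[
\partial_t\ta=\partial_rH-\frac{h'}{h}H=-2\,\frac{h'}{h}\,H<0,
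\]
because $h'<0$ for $r<0$. Outside the ball, $\ta=1$ initially. Hence $\ta$ takes both signs at some small time $t_0>0$. Short-time solutions of \eqref{mcf} depend continuously on the initial embedding in the smooth topology, so the same holds at time $t_0$ for the flow of $F^\delta$ when $\delta>0$ is small.

(b) Let $N$ be a flat torus, $\rho=0$ and $\bar r=\infty$. Define $\chi$ by $\chi''(r)=e^{-1/r^2}$ and $\chi(0)=\chi'(0)=0$. For $\tau>0$ put
\[
h_\tau=e^{\chi}\ \text{ on }(-\infty,0],\qquad h_\tau=e^{\tau\chi}\ \text{ on }[0,\infty).
\]
Each $h_\tau$ is smooth and $\log h_\tau$ is convex, and (C0--3) hold. Take the graph given by (a) for $h_1$ and $a=1$. Its flow stays in $\{r\le0\}$, where the metric does not depend on $\tau$. So neither the flow nor $\ta_0>0$ depends on $\tau$. Since $h_\tau(1)\to1$ as $\tau\to0$, the required inequality holds for small $\tau$.
\end{proof}

\begin{remark}
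Part (a) applies to Fuchsian manifolds. It thus conflicts with the unforced case of \cite[Theorem 1.1]{LL26}, which asserts that every geodesic graph there remains a graph. The scalar equation analysed in that preprint is $u_t=-H\ta$. This is the rate of change of the height along normal trajectories, whereas over a fixed point of $N$ the rate is $-H/\ta$.
\end{remark}

For non-even $h$ and graphs meeting both sides of $N$, we do not know whether the product in case (ii) can be lowered to $\max\{h(a_-),h(a_+)\}$. Neither our argument nor that of \cite{HZZ19} gives this.

\end{document}
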